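\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\def\Complex{\mathbb{C}}
\def\SU{\mathbf{SU}}
\def\PU{\mathbf{PU}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\newcommand{\Sw}{\text{SWAP}}

\title{Leakage-free Entangling Braiding Gates\\ for $\SU(2)_k$ Anyons at All Large Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui, Tian, Vasquez, Wang and Wong conjectured that an anyon with infinite braid group images has no leakage-free entangling braiding gate. We disprove this for the spin $1/2$ anyon of $\SU(2)_k$ at every level $k\ge14$, using one explicit braid on $18$ strands. For every $k\ge72$ we also construct an exact controlled gate that works in all fusion channels. At these levels, braiding alone gives a universal gate set with zero leakage on any number of qudits.
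\end{abstract}

\section{Introduction}

The spin $1/2$ anyon of $\SU(2)_k$ is braiding universal for $k=3$ and $k\ge5$ \cite{FLW}. In the circuit model, each qudit is stored in a block of anyons with a fixed total charge. A braid that mixes two blocks will in general change their charges, so that information leaks out of the computational subspace. Leakage can be made small by good approximation schemes \cite{BHZS,HBS,Rei,CZB,CTVWW,MM}, and for Fibonacci anyons it can be removed by measurements \cite{BL}. To our knowledge, the literature contains no exactly leakage-free entangling braid for a universal anyon in this encoding.

Ainsworth and Slingerland \cite{AS} raised the possibility that none exists. Cui, Tian, Vasquez, Wang and Wong \cite{CTVWW} gave evidence for this in the Fibonacci case, along with an approximation scheme, and expected their results to extend to all $k\ge5$. They conjectured that an anyon has a leakage-free entangling gate precisely when all its braid group images are finite.

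In this paper we show that, at all but finitely many levels, the approximately leakage-free gates can be replaced by exact ones. First, we write down a braid in $B_{18}$ which is leakage-free and entangling on two blocks of nine anyons for every $k\ge14$. Neither the braid nor the encoding depends on $k$. This gate needs the two blocks to be in a particular fusion channel, which limits the number of qudits. Second, for every $k\ge72$ we construct a gate with no such restriction, and hence a scalable universal gate set without leakage. As a consequence, the usual three-anyon and four-anyon qubits admit an exact controlled-phase gate in the presence of one reusable ancillary block. Our method needs a large level. It does not address the Fibonacci question, which is listed as open in \cite{FM}.

We build on three earlier ideas. Weaving a pair of anyons to obtain a controlled gate is due to Bonesteel, Hormozi, Zikos and Simon \cite{BHZS}. Our starting braid is modeled on Bigelow's element in the kernel of the Burau representation of $B_6$ \cite{Big}, which follows work of Moody and of Long and Paton. Kernel elements for larger Temperley--Lieb representations were constructed by Piwocki and Traczyk \cite{PT}; see also \cite{JK}. What we add is a way to make such cancellations depend on the charge of a control pair.

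Sec.~\ref{sec:back} sets up the anyons and a particle model in which all computations can be done by hand. Sec.~\ref{sec:gate} constructs the $18$-strand gate, and Sec.~\ref{sec:all} the gate for arbitrary fusion channels. The last section treats $\SU(N)_k$ and lists the cases that we leave undecided.

\section{Background}\label{sec:back}

\subsection{$\SU(2)_k$ Anyons}

The anyon types, or charges, are $0,1,\dots,k$, and we braid anyons of type $1$. Throughout, $k\ge14$ and
\[
t=e^{-2\pi i/(k+2)},\qquad [p]=\frac{1-(-t)^p}{1+t}\quad(p\in\mathbb Z).
\]
Thus $1-[p]=t[p-1]$ and $[-p]=-(-t)^{-p}[p]$. The numbers $1\pm t$, $[3]$ and $[4]$ are nonzero. Products of braids act from right to left, and $[x,y]=xyx^{-1}y^{-1}$.

Let $V_N(b)=\Hom(b,1^{\otimes N})$ be the Hilbert space of $N$ anyons with total charge $b$. We rescale the braid generators by a common phase, so that $\sigma_i$ acts by $1$ when anyons $i,i+1$ have charge $2$ and by $-t$ when they have charge $0$. A braid on $N$ consecutive anyons of a larger system acts through the spaces $V_N(b)$, where $b$ runs over the possible charges of those anyons.

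\subsection{Encoding of Qudits}

We use the setting of \cite[Sec.~5.1]{CTVWW}. A qudit is a space $V_n(b)$. Two qudits with total charge $c$ form the \emph{computational subspace}
\[
V_C=V_n(b)\otimes V_n(b)\subset V_{2n}(c).
\]

\begin{definition}
A braid in $B_{2n}$ is \emph{leakage-free} if it preserves $V_C$. It is then \emph{entangling} if its restriction to $V_C$ has neither the form $A\otimes B$ nor the form $\Sw\circ(A\otimes B)$.
\end{definition}

We quote two results on universality.
\begin{itemize}
\item[(U1)] For $n\ge3$ and our levels $k$, the closure of the image of $B_n$ on $V_n(b)$ contains $\SU(V_n(b))$ \cite[Theorem~0.1]{FLW}.
\item[(U2)] The one-qudit gates and any one entangling gate generate all two-qudit gates, and two-qudit gates generate all gates on any number of qudits \cite{BB}.
\end{itemize}

For a unitary $A$, put $\supp A=\operatorname{im}(A-1)=\ker(A-1)^\perp$. If two unitaries satisfy $(B-1)(A-1)=0$, then their supports are orthogonal and they commute.

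\subsection{Particles on a Braid}

Let $H_N=(\Complex^2)^{\otimes N}$. We regard a standard basis vector as a row of $N$ sites, each empty ($0$) or occupied by a particle ($1$), and call it a \emph{configuration}. Let $H_{N,j}$ be the span of the configurations with $j$ particles. The generator $\sigma_i$ acts on sites $i,i+1$ by fixing $\ket{00}$ and $\ket{11}$ and by
\begin{equation}\label{eq:R}
\ket{01}\mapsto\ket{10},\qquad \ket{10}\mapsto t\ket{01}+(1-t)\ket{10}.
\end{equation}
This is the $R$-matrix of $U_q(\mathfrak{sl}_2)$ in a rescaled basis, as in the bowling ball model \cite{Bowl}. We often use the following reading of~\eqref{eq:R}.

\medskip\noindent\textbf{Crossing rule.} At a positive crossing, either both strands keep their contents, with weight $1$ or $t$, or a particle falls from the right-moving strand to the left-moving one. An empty right-moving strand passes with weight $1$.
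\medskip

The space $V_N(b)$ is the quotient of the corresponding space of quantum group morphisms by the negligible ones \cite[Sec.~3.3]{BK}. Evaluating morphisms on a highest weight vector gives the following standard facts.
\begin{itemize}
\item[(H1)] $V_N(N-2j)$ is a subquotient of the $B_N$-module $H_{N,j}$.
\item[(H2)] If $N\le k$, then $H_{N,j}\cong\bigoplus_{0\le i\le\min(j,N-j)}V_N(N-2i)$. In particular, $H_N$ has an invariant inner product.
\end{itemize}

The module $H_{N,1}$ is the unreduced Burau representation. Let $e_i$ be the configuration with one particle at site $i$, and let $x_i$ be the dual coordinate. Then
\begin{equation}\label{eq:power}
\sigma_i^{\,p}v=v-[p]\,f_i(v)\,r_i,\qquad\text{where } r_i=e_i-e_{i+1},\quad f_i=tx_i-x_{i+1}.
\end{equation}
For $N\le k$, the subspace $\sum x_i=0$ is $V_N(N-2)$.

\begin{definition}
The \emph{depth} $d(g)$ of $g\in B_N$ is the least $j$ such that $g$ acts nontrivially on $H_{N,j}$, or $\infty$ if there is none.
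\end{definition}

Depth is invariant under conjugation. If $g$ is placed on an interval of sites in a longer row, then $g-1$ kills every configuration with fewer than $d(g)$ particles in that interval.

\subsection{Weaving a Pair}

Let $C_n\subset B_{n+2}$ be the subgroup generated by $B_n$ and $M=\sigma_n\sigma_{n+1}^2\sigma_n$. In such a braid the last two strands, which we call \emph{the pair}, travel together. Erasing them gives a homomorphism $C_n\to B_n$, $g\mapsto\bar g$, with $\bar M=1$.

The group $C_n$ commutes with $\Pi=(1-\sigma_{n+1})/(1+t)$, the projector onto charge $0$ of the pair. A pair of charge $0$ braids trivially, up to the phase in our normalization. This phase cancels in commutators, so on any fusion space
\begin{equation}\label{eq:erase}
g\,\Pi=\bar g\,\Pi\qquad\text{for } g\in[C_n,C_n].
\end{equation}

On the last three sites, Equation~\eqref{eq:R} gives $M\ket{111}=\ket{111}$ and
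\begin{equation}\label{eq:M}
\begin{aligned}
M\ket{100}&=(1-t+t^3)\ket{100}+t(1-t)\ket{010}+t^2(1-t)\ket{001},\\
M\ket{001}&=(1-t)\ket{100}+t\ket{001},\\
M\ket{110}&=(1-t+t^2)\ket{110}+t(1-t)^2\ket{101}+t^2(1-t)\ket{011},\\
M\ket{011}&=(1-t)\ket{110}+t(1-t)\ket{101}+t^2\ket{011}.
\end{aligned}
\end{equation}

\section{A Leakage-free Entangling Gate}\label{sec:gate}

We need two braids on six strands. The first lies in the Burau kernel, but leaves it when the pair is erased. Put
\[
\gamma=\sigma_1^4\sigma_3^{-4}M\sigma_3\sigma_2,\qquad
\kappa=[\sigma_2,\ \gamma\sigma_1\gamma^{-1}]\ \in\ C_4\subset B_6 .
\]

\begin{lemma}\label{lem:seed}
We have $d(\kappa)=2$ and $d(\bar\kappa)=1$. On $H_{4,1}$, the support of $\bar\kappa$ has dimension $2$, and $\bar\kappa e_1\ne e_1$.
\end{lemma}

\begin{proof}
The first four coordinates of $v=M\sigma_3\sigma_2r_1$ are
\[
\bigl(1,\ -(1-t),\ -t(1-t),\ -t^2\mu\bigr),
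\]
where $\mu=1-t+t^3$ by~\eqref{eq:M}. If the pair is erased, the same holds with $\mu=1$. In both cases $f_1(v)=1$, $f_2(v)=0$ and $f_3(v)=t^2(\mu-1+t)$. Since $f_2(r_1)=-t$ and $f_2(r_3)=-1$, Equation~\eqref{eq:power} gives
\[
f_2(\sigma_1^4\sigma_3^{-4}v)=t[4]+[-4]f_3(v)=[4]\bigl(t-t^{-4}f_3(v)\bigr).
\]

With the pair present, $f_3(v)=t^5$, so $f_2(\gamma r_1)=0$. This means that $(\sigma_2-1)(\gamma\sigma_1\gamma^{-1}-1)=0$ on $H_{6,1}$. By unitarity, $\kappa$ is trivial there.

With the pair erased, $f_3(v)=t^3$, so $f_2(\bar\gamma r_1)=[4](t-t^{-1})\ne0$. Also $x_1(\bar\gamma r_1)=1-[4]=t[3]\ne0$. Thus $r_2$ and $\bar\gamma r_1$ are neither orthogonal nor proportional. The unitary reflections $\sigma_2$ and $\bar\gamma\sigma_1\bar\gamma^{-1}$ in these two vectors therefore do not commute. Their commutator $\bar\kappa$ is a nontrivial element of $\SU(2)$ on the plane spanned by the two vectors, and is the identity on its orthogonal complement. So this plane is $\supp\bar\kappa$, and a vector is fixed by $\bar\kappa$ only if it is fixed by both reflections. But
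\[
\bar\gamma^{-1}e_1=[-3]e_1+t[-4]e_3
\]
is not fixed by $\sigma_1$. Hence $\bar\kappa e_1\ne e_1$.

Finally, $\bar\kappa$ is nontrivial on $V_4(2)$, so $\kappa$ is nontrivial on $V_6(2)$ by~\eqref{eq:erase}. Thus $d(\kappa)=2$.
\end{proof}

The second braid distinguishes the two eigenvectors $e_1+te_2$ and $e_1-e_2$ of $\sigma_1$. It allows only the latter to reach the last site. Put $\delta_N=\sigma_{N-1}\cdots\sigma_2\sigma_1$ and
\[
u=\sigma_5^3\,(\sigma_4\sigma_3\sigma_2\sigma_1)\,(\sigma_1\sigma_2)\,(\sigma_3^{-2}\sigma_5^3)\,\delta_6^{-3}\ \in\ B_6.
\]

\begin{lemma}\label{lem:u}
For all $\xi,\eta\in\Complex$, we have $x_6\bigl(u(\xi e_1+\eta e_2)\bigr)=t^2[2][3](\eta-t\xi)$.
\end{lemma}

\begin{proof}
We apply the factors in turn. Since $\delta_6e_{i+1}=e_i$, the first gives $\xi e_4+\eta e_5$. After $\sigma_3^{-2}\sigma_5^3$ we have $x_1=x_2=0$, $x_3=[-2]\xi$ and $x_6=t[3]\eta$. The next two factors do not change $x_6$. After $\sigma_1\sigma_2$ we have $x_1=[-2]\xi$. After $\sigma_4\sigma_3\sigma_2\sigma_1$ we have $x_5=t^4[-2]\xi=-t^2[2]\xi$. Lastly, $\sigma_5^3$ replaces $x_6$ by $t[3]x_5+t[2]x_6$.
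\end{proof}

Now work in $B_{18}$, and write $\delta=\delta_{18}$. Place $\kappa$ on strands $6,\dots,11$, so that its pair is $10,11$. Place $u$ on strands $10,\dots,15$. Define
\[
K=u\kappa u^{-1},\qquad K'=\delta^{-9}K\delta^{9},\qquad X=[K,K'].
\]
If the $18$ strands are arranged on a circle, then $K'$ is $K$ rotated by a half turn, and the two braids share only strands $6$ and $15$.

\begin{theorem}\label{thm:A}
For every $k\ge14$, the braid $X$ is leakage-free and entangling on
\[
V_C=V_9(7)\otimes V_9(7)\ \subset\ V=V_{18}(14).
\]
Consequently, the leakage-free braids have dense image in $\PU(V_C)$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the projector for the pair $10,11$. It commutes with $\kappa$. So on $V$ we have an orthogonal, $K$-invariant decomposition
\[
\supp K=E\oplus Y,\qquad E=u(\kappa-1)\Pi V,\quad Y=u(\kappa-1)(1-\Pi)V.
\]
Likewise $\supp K'=E'\oplus Y'$, with $E'=\delta^{-9}E$ and $Y'=\delta^{-9}Y$.

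\emph{Step 1: $Y\perp\supp K'$ and $Y'\perp\supp K$.} We claim that
\begin{equation}\label{eq:key}
(K'-1)\,u\,(\kappa-1)(1-\Pi)=0\quad\text{on } H_{18,2}.
\end{equation}
Since $d(\kappa)=2$, a vector in the image of $(\kappa-1)(1-\Pi)$ has both particles in sites $6,\dots,11$. It is fixed by $\sigma_{10}$. So its component with one particle at site $6$ and one in the pair is a multiple of $e_6\otimes(e_{10}+te_{11})$. After applying $u$, both particles are in sites $6,\dots,15$. By Lemma~\ref{lem:u}, the configuration with particles at $6$ and $15$ has coefficient zero. Every configuration that occurs therefore has a particle in sites $7,\dots,14$.

By the crossing rule, if a site $i\ge2$ is occupied before $\delta$, then site $i-1$ is occupied after it. So after $\delta^6$ there is a particle in sites $1,\dots,8$. Since $\delta^{-1}\sigma_i\delta=\sigma_{i+1}$ for $i\le16$, the braid $K''=\delta^{-3}K\delta^3$ lives on sites $9,\dots,18$, where it has depth $2$. At most one particle is in those sites, and $K'-1=\delta^{-6}(K''-1)\delta^6$. This proves~\eqref{eq:key}.

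By (H1), Equation~\eqref{eq:key} holds on $V$, so $Y\perp\supp K'$. As $\delta^{18}$ is central, applying $\delta^{-9}$ gives $Y'\perp\supp K$.

\emph{Step 2: the planes $E$ and $E'$.} Decompose $V$ according to the charges of the two blocks of nine anyons. These charges add up to at least $14$. So in every summand other than $V_C$, one block has charge $9$, and its braid group acts trivially. By~\eqref{eq:erase}, $(\kappa-1)\Pi=(\bar\kappa-1)\Pi$. Here $\bar\kappa-1$ acts on the first block and $\Pi$ on the second, so the product kills all these summands. Hence
\[
E=\Xi\otimes\Complex\epsilon\ \subset\ V_C,
\]
where, in $V_9(7)\subset H_{9,1}$, the plane $\Xi$ is the support of $\bar\kappa$ placed on sites $6,\dots,9$, and $\epsilon=ur_1$ with $u$ placed on sites $1,\dots,6$.

The braid $\delta^9$ exchanges the two blocks and gives one of them a full twist. It therefore acts on $V_C$ as $\Sw$ up to a phase, and $E'=\Complex\epsilon\otimes\Xi\subset V_C$.

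The vector $\epsilon$ vanishes at sites $7,8,9$, and $x_6(\epsilon)\ne0$ by Lemma~\ref{lem:u}. By Lemma~\ref{lem:seed},
\[
(\bar\kappa-1)\epsilon=x_6(\epsilon)\,(\bar\kappa-1)e_6\ne0.
\]
So $\epsilon$ is not orthogonal to $\Xi$, and $E$ is not orthogonal to $E'$. The coordinates of $\epsilon$ sum to zero, so it has a nonzero coordinate among sites $1,\dots,5$. Thus $\epsilon\notin\Xi$, and $E\cap E'=0$.

\emph{Step 3: the commutator.} By Step 1 there is an orthogonal decomposition
\[
V=(E+E')\oplus Y\oplus Y'\oplus V_0,
\]
where $V_0$ is fixed pointwise by $K$ and $K'$. Both braids preserve each summand. Moreover, $K'$ is trivial on $Y$ and $K$ is trivial on $Y'$. So $\supp X\subset E+E'\subset V_C$, and $X$ is leakage-free.

If $X$ were trivial, then on $E+E'$ the operator $(K-1)(K'-1)=(K'-1)(K-1)$ would have image in $E\cap E'=0$. This would force $E\perp E'$, contrary to Step 2. Hence
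\[
1\le\dim\supp X\le4.
\]
Each qudit has dimension $8$. If $A\otimes B\ne1$, then diagonalizing $A$ and $B$ shows that its support has dimension at least $8$. The trace of $\Sw\circ(A\otimes B)$ is $\operatorname{tr}(AB)$, which has modulus at most $8$, whereas the trace of $X$ on $V_C$ has modulus at least $56$. So $X$ is entangling. Density follows from (U1) and (U2).
\end{proof}

\begin{remark}
At these levels the braid group images are infinite, and the squared quantum dimension $4\cos^2\frac{\pi}{k+2}$ lies strictly between $3$ and $4$. So both forms of the conjecture in \cite[Sec.~5.1]{CTVWW} fail for every $k\ge14$.
\end{remark}

\section{Leakage-free Gates in All Fusion Channels}\label{sec:all}

Theorem~\ref{thm:A} uses the top channel of $7\otimes7$. A row of $m$ such qudits can be kept in the top channel only if $7m\le k$. In this section we remove the restriction on the channel.

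The kernel of $\Pi$ in $H_{n+2}$ is $H_n\otimes W$, where $W$ has the basis
\[
\ket{00},\qquad \frac{\ket{10}+t\ket{01}}{1+t},\qquad\ket{11}.
\]
We label these vectors by their particle numbers $i=0,1,2$, and write $\ket{S,i}$ for the resulting configurations of $H_n\otimes W$. For $g\in C_n$, let $d^+(g)$ be the least particle number at which $g$ acts nontrivially on $H_n\otimes W$.

Adjoining a pair can lower the charge of a block by $2$, which corresponds to two extra particles. So we want a braid with $d^+(g)\ge d(\bar g)+3$. Lemma~\ref{lem:seed} gives $d^+(\kappa)\ge d(\bar\kappa)+1$, and we will widen this gap by taking commutators.

\subsection{Devices}

We embed $C_m$ in $C_n$, for $m\le n$, by adding strands on the left.

\begin{definition}
A \emph{device} with $a$ ancillas and $w$ wires is a braid $g\in C_{a+w}$ whose first $a$ sites are called ancillas and whose next $w$ sites are called wires. Its \emph{transfer matrix} $T(g)$ is the block of $g$ between configurations with empty ancillas. It is an operator on $H_w\otimes W$. The scalar $\bar T(g)$ is the diagonal entry of $\bar g$ at the configuration with empty ancillas and all wires occupied.
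\end{definition}

The crossing rule gives two ways to build devices.

\emph{Series.} Let $g,g'$ have the same number of wires, and $a,a'$ ancillas. Put $g'*g=g'\beta g$, where $\beta$ moves the first $a'$ strands to the right across the next $a$ by positive crossings. This device has $a+a'$ ancillas. If the first $a'$ strands are empty, they pass with weight $1$, and any particle that $g$ left in its ancillas remains there. Hence $T(g'*g)=T(g')T(g)$, and likewise for $\bar T$.

\emph{Adding a wire.} Insert a new wire to the left of the old ones. Move the $a$ ancillas to the right across it, apply $g$, and then move the new wire to the right across the ancillas, always by positive crossings. The resulting device has transfer matrix $\diag(1,t^a)\otimes T(g)$, and $\bar T$ is multiplied by $t^a$.

\begin{lemma}\label{lem:PQ}
There are one-wire devices $P$ and $Q$, with $3$ and $5$ ancillas respectively, such that
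\[
\bra{1,2}T(P)\ket{1,2}=0,\qquad \bra{1,1}T(Q)\ket{1,1}=0,\qquad \bar T(P)\,\bar T(Q)\ne0.
\]
\end{lemma}

\begin{proof}
Let $\mu_s(i)=\bra{s,i}M\ket{s,i}$ for $s=0,1$. The $i$-th coordinate on $W$ is the sum of the coefficients of the arrangements of $i$ particles in the pair. This sum vanishes on the $M$-invariant subspace $\operatorname{im}\Pi$. So we may compute $\mu_s(i)$ from any one input arrangement by summing over the output arrangements. From~\eqref{eq:M},
\[
\mu_0(1)=t,\qquad \mu_1(1)=1-t^2+t^3,\qquad \mu_0(2)=t^2,\qquad \mu_1(2)=1.
\]

A braid in $B_{a+1}$ is a one-wire device with $T=\diag(1,\lambda)\otimes1$, where $\lambda$ is the last diagonal entry of its Burau matrix. Call it a \emph{multiplier} by $\lambda$. By~\eqref{eq:power}, $\sigma_1^p\in B_2$ is a multiplier by $t[p-1]$. Similarly, $\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}\in B_3$ is a multiplier by
\[
[-3]+(1-t^{-1})^2=t^{-3}(1-t^2+t^3).
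\]

Take multipliers by $\lambda$ and $\lambda'$, with $a$ and $a'$ ancillas. On two wires, with $\sigma$ denoting their crossing, perform the following in series:
\begin{enumerate}
\item $\sigma^2$;
\item the first multiplier on the left wire, with the right wire idle;
\item the second multiplier on the right wire, with the left wire added as above;
\item $M$;
\item $\sigma^{-1}$.
\end{enumerate}
Then regard the left wire as one more ancilla. We have
\[
\sigma^2\ket{01}=(1-t)\ket{10}+t\ket{01},\qquad \bra{01}\sigma^{-1}=\bra{10}+(1-t^{-1})\bra{01}.
\]
Only $M$ can change the number of particles in the pair. So the resulting one-wire device, which has $a+a'+1$ ancillas, satisfies
\[
\bra{1,i}T\ket{1,i}=(1-t)\bigl(t^{a'}\lambda\,\mu_0(i)-\lambda'\mu_1(i)\bigr),\qquad
\bar T=(1-t)(t^{a'}\lambda-\lambda').
\]

For $P$, use the multipliers $\sigma_1^{-2}$ and $\sigma_1^4$. Then $a=a'=1$, $\lambda=t^{-2}[3]$ and $\lambda'=t[3]$. The entry for $i=2$ vanishes, and $\bar T=(1-t)[3](t^{-1}-t)\ne0$.

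For $Q$, let the first multiplier be the three-strand one above in series with two copies of $\sigma_1^2$, and let the second be trivial. Then $a=4$, $\lambda=t^{-1}(1-t^2+t^3)$, $a'=0$ and $\lambda'=1$. The entry for $i=1$ vanishes, and $\bar T=t^{-1}(1-t)^2(1-t^2)\ne0$.
\end{proof}

\subsection{A filter}

Three wires and the pair have room for five particles. The next device passes at most three of them. When the pair is erased, it still passes three.

\begin{lemma}\label{lem:filter}
There is a device $\Phi$ with $3$ wires and $17$ ancillas such that $\bar T(\Phi)\ne0$ and the following holds. If $\Phi$ has a nonzero matrix entry from a configuration with $\alpha$ particles in the ancillas to one with $z$ particles in the wires and the pair, then $z\le\alpha+3$.
\end{lemma}

\begin{proof}
Add two wires to each of $P$ and $Q$, keeping their names. The configurations of $H_3\otimes W$ with four particles are
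\[
h_0=\ket{111,1},\quad h_1=\ket{011,2},\quad h_2=\ket{101,2},\quad h_3=\ket{110,2}.
\]
By Lemma~\ref{lem:PQ}, $T(P)$ kills $\ket{111,2}$, $h_1$ and $h_2$, and preserves the span $\langle h_0,h_3\rangle$. Also $T(Q)h_0\in\Complex h_3$ and $T(Q)h_1\in\Complex h_1$. Let $\sigma_1,\sigma_2$ now denote the crossings of the three wires, and put
\[
F=P*\sigma_2^{-1}*Q*(\sigma_1^{-1}\sigma_2^{-1})*P.
\]
Since $\sigma^{-1}\ket{10}=\ket{01}$, the five factors send the four-particle space successively into
\[
\langle h_0,h_3\rangle,\quad\langle h_0,h_1\rangle,\quad\langle h_3,h_1\rangle,\quad\langle h_2,h_1\rangle,\quad 0.
\]
So $T(F)$ vanishes on four particles. Put $\Phi=P*(F*P)$. It has $3+11+3=17$ ancillas, and $\bar T(\Phi)\ne0$.

Expand a matrix entry of $\Phi$ as a sum over the configurations before and after each of its three stages, and consider a nonzero term. Let $\alpha_1,\alpha_2,\alpha_3$ count the particles in the ancillas of each stage just before that stage acts. The crossing rule gives $\alpha_1+\alpha_2+\alpha_3\le\alpha$. Let $z_1,z_2$ count the particles in the wires and the pair after the first and second stages.

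If $P$ starts with empty ancillas, it leaves at most four particles in the wires and the pair, because $T(P)\ket{111,2}=0$. As $z\le5$ in any case, we get $z\le4+\alpha_3$.

Suppose that $z\ge\alpha+4$. Then $\alpha_3=\alpha$ and $\alpha_1=\alpha_2=0$. It follows that
\[
4\le z-\alpha_3\le z_2\le z_1\le4.
\]
So $F$ receives four particles in the wires and the pair, and its ancillas are empty both before and after it acts. The term then contains an entry of $T(F)$ on four particles, and is zero. This is a contradiction.
\end{proof}

\subsection{Iteration of commutators}

\begin{lemma}\label{lem:glue}
Let $g_1\in C_{n_1}$ and $g_2\in C_{n_2}$, and let $D$ be a device with $w$ wires and $a$ ancillas. Assume one of the following:
\begin{itemize}
\item[(i)] $D$ is trivial, $w=1$, $a=0$, and $g_2\in B_{n_2}$;
\item[(ii)] $D=\Phi$, $w=3$ and $a=17$.
\end{itemize}
Suppose that the depths $j_i=d(\bar g_i)$ are finite and at least $w$, and that $n=n_1+n_2+a-w$ is at most $k-2$. Then there is $g\in[C_n,C_n]$ with
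\[
d(\bar g)=j_1+j_2-w,\qquad
d^+(g)\ge\begin{cases}d^+(g_1)+j_2-1&\text{in case (i)},\\ d^+(g_1)+d^+(g_2)-3&\text{in case (ii)}.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $y_i=\bar g_i-1$. Let $Z_i$ be the configuration of $H_{n_i,j_i}$ whose particles fill the rightmost sites. We have $\sigma\ket{01}=\ket{10}$ and $\bra{01}\sigma=t\bra{10}$. So $\ket{Z_i}$ generates the module $H_{n_i,j_i}$, and $\bra{Z_i}$ generates its dual. After conjugating each $g_i$ by an element of $B_{n_i}$, which changes no depth, we may assume
\begin{equation}\label{eq:Z}
\bra{Z_1}y_1\ne0,\qquad y_2\ket{Z_2}\ne0.
\end{equation}

Regard $g_i$ as a device with $w$ wires and a block $A_i$ of $n_i-w$ ancillas. By the definition of series, $g_2*(D*g_1)=g_2hg_1$, where $h=\beta'D\beta$. Before $h$, the order of the strands is
\[
A_2,\quad\text{ancillas of } D,\quad A_1,\quad\text{wires},\quad\text{pair}.
\]
The braid $h$ moves the ancillas of $D$ next to the wires, applies $D$, and then moves $A_2$ next to the wires. Define
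\[
g=[g_1,\ h^{-1}g_2h].
\]

\emph{Lower bounds.} In case (ii), consider a nonzero term in the expansion of $(g_2-1)h(g_1-1)$ on $H_n\otimes W$. Initially there are at least $d^+(g_1)$ particles in $A_1$, the wires and the pair. Say there are $\alpha$ in the ancillas of $D$ and $\alpha'$ in $A_2$. When $g_2-1$ acts, there are at most $\alpha'$ particles in $A_2$ by the crossing rule. There are at most $\alpha+3$ in the wires and the pair, by the crossing rule and Lemma~\ref{lem:filter}. So $\alpha'+\alpha+3\ge d^+(g_2)$, and the total number of particles is at least $d^+(g_1)+d^+(g_2)-3$.

On fewer particles, we therefore have $(h^{-1}g_2h-1)(g_1-1)=0$. The representation is unitary by (H2), so $g$ is trivial there.

In case (i), $g_2-1$ needs $j_2$ particles in $A_2$ and the single wire. Thus $\alpha'\ge j_2-1$, and the same argument gives the stated bound. With the pair erased, $\alpha'\ge j_2-w$ in both cases. This gives $d(\bar g)\ge j_1+j_2-w$.

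\emph{Upper bound.} Let $R$ be the operator that sums over all ways of adding a particle at an empty site, with weight $t^e$, where $e$ is the number of empty sites to its left. On two sites,
\[
R\ket{00}=\ket{10}+t\ket{01},\qquad R\ket{10}=R\ket{01}=\ket{11}.
\]
Comparing with~\eqref{eq:R} shows that $R$ commutes with every $\sigma_i$. Hence $y_1R=0$ on $H_{n_1,j_1-1}$.

Take a configuration of $H_{n_1,j_1}$ whose last site is occupied. Remove that particle and apply $R$. The result is a nonzero multiple of the original configuration plus configurations whose last site is empty. So the latter configurations span $H_{n_1,j_1}$ modulo the image of $R$. By~\eqref{eq:Z}, there is a configuration $S$ with empty last site such that $\bra{Z_1}y_1\ket S\ne0$.

Let $v$ be the configuration that equals $S$ on $A_1$ and the wires, has the ancillas of $D$ empty, and agrees with $Z_2$ on $A_2$. It has $j_1+j_2-w$ particles. Fewer than $j_2$ of them can end in $A_2$ and the wires under $\bar h$, so $y_2\bar hv=0$.

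A term contributes to $y_2\bar hy_1v$ only if all wires are occupied both before and after $\bar D$, and $A_2$ loses no particle as it moves. So the component of $y_2\bar hy_1v$ in which $A_1$ agrees with $Z_1$ is a power of $t$ times
\[
\bra{Z_1}y_1\ket S\cdot\bar T(D)\cdot y_2\ket{Z_2}\ne0.
\]
Therefore $y_1$ and $\bar h^{-1}y_2\bar h$ do not commute on $v$, and $d(\bar g)\le j_1+j_2-w$.
\end{proof}

\subsection{Exact controlled gates}

\begin{theorem}\label{thm:B}
Let $k\ge72$. There is a braid $g\in C_{70}\subset B_{72}$ with the following properties for every $n$ with $71\le n\le k+6$. Write $\mathcal V=V_n(n-6)$.
\begin{enumerate}
\item Apply $g$ to the last $70$ anyons of a block encoding $\mathcal V$ and to the two anyons that follow the block. Whatever the rest of the system and the fusion channels, $g$ acts exactly as
\[
U\,\Pi+(1-\Pi),
\]
where $\Pi$ is the projector for those two anyons and $U$ is a non-scalar unitary on $\mathcal V$.
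\item For any $m\ge2$, take a row of $m$ such blocks, with any fusion state of their total charges. The braids within blocks and the copies of $g$ between neighboring blocks are leakage-free and leave that fusion state unchanged. They generate a dense subgroup of $\PU(\mathcal V^{\otimes m})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with $\kappa_0=\kappa\in C_4$, and apply Lemma~\ref{lem:glue} four times as in the table. In the two uses of case (i), $g_2$ is $\kappa$ regarded as an ordinary braid in $B_6\subset C_6$, so $n_2=6$ and $j_2=2$ by Lemma~\ref{lem:seed}.
\[
\begin{array}{c|c|c|c|c|c}
\text{braid}&\text{case}&(g_1,g_2)&\text{group}&\text{depth with pair erased}&d^+\\ \hline
\kappa_0&&&C_4&1&\ge2\\
\kappa_1&\text{(i)}&(\kappa_0,\kappa)&C_9&2&\ge3\\
\kappa_2&\text{(i)}&(\kappa_1,\kappa)&C_{14}&3&\ge4\\
\kappa_3&\text{(ii)}&(\kappa_2,\kappa_2)&C_{42}&3&\ge5\\
g&\text{(ii)}&(\kappa_3,\kappa_2)&C_{70}&3&\ge6
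\end{array}
\]

Since $d^+(g)\ge6$, the operator $(g-1)(1-\Pi)$ vanishes on $H_{72,j}$ for $j\le5$. By (H1), it vanishes on $V_{72}(c)$ for all $c\ge62$. The last $70$ anyons of the block have charge at least $(n-6)-(n-70)=64$. Together with the pair they have charge at least $62$. So $g(1-\Pi)=1-\Pi$ on all the states under consideration. By~\eqref{eq:erase}, $g\Pi=U\Pi$, where $U$ is the action of $\bar g$ on $\mathcal V$.

Since $d(\bar g)=3$, (H2) shows that $\bar g$ is trivial on $V_{70}(66)$ and nontrivial on $V_{70}(64)$. Both occur in $\mathcal V$, through the sequences of charges $66,65,66,\dots,n-6$ and $64,65,\dots,n-6$. (For $n=71$ both sequences stop at $65$.) So $U$ is not scalar. This proves the first statement.

For the second, let the pair be the first two anyons of the next block. Then $\Pi$ is a projector on that copy of $\mathcal V$, different from $0$ and $1$. The braid $g$ acts as
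\[
U\otimes\Pi+1\otimes(1-\Pi)
\]
on the two qudits, and as the identity on everything else. Choose $\psi\in\mathcal V$ which is not an eigenvector of $U$, and nonzero vectors $\phi_0\in\operatorname{im}\Pi$ and $\phi_1\in\ker\Pi$. The product state $\psi\otimes(\phi_0+\phi_1)$ goes to the entangled state $U\psi\otimes\phi_0+\psi\otimes\phi_1$, so the gate is entangling.

By (U1) and (U2), the closure of our group contains all gates on neighboring qudits up to phase. These include the swaps, so they generate $\PU(\mathcal V^{\otimes m})$.
\end{proof}

\begin{remark}
For $n=k+6$, each block has the Abelian charge $k$. The block charges then fuse in a unique way, and the computational subspace is exactly $\mathcal V^{\otimes m}$.
\end{remark}

The large block need not carry any data. The usual qubits are $V_3(1)$ and $V_4(0)$, with basis given by the charge, $0$ or $2$, of the first two anyons.

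\begin{corollary}
For $k\ge72$ there are a state $\psi\in V_{71}(65)$, a phase $\omega\ne1$ and a braid with the following property. Applied to a block in the state $\psi$ followed by two usual qubits, the braid performs $\diag(\omega,1,1,1)$ on the qubits without leakage and returns the block to the state $\psi$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:B} gives the gate $U$ controlled by the first qubit. Conjugating by the exchange of the two qubit blocks, and by a braid $s\in B_{71}$, gives $sUs^{-1}$ controlled by the second qubit. The commutator of the two gates applies $[U,sUs^{-1}]$ if both control pairs have charge $0$, and is the identity otherwise. As $U$ is not scalar, (U1) provides $s$ with $[U,sUs^{-1}]\ne1$. Let $\psi$ be an eigenvector of this commutator with eigenvalue $\omega\ne1$.
\end{proof}

\section{Other Anyons}

Theorem~\ref{thm:A} also holds for the fundamental anyon of $\SU(N)_k$, for all $N\ge3$ and $k\ge16$. Give each block the Young diagram $(8,1)$, and the whole system the diagram $(16,2)$. Every standard tableau of these shapes is admissible. The Jones--Wenzl matrices depend only on the tableaux and on $k+N$ \cite[Sec.~2]{FLW}. So the representation and its computational subspace are, up to phases, those of Theorem~\ref{thm:A} at level $k+N-2$. The same braid $X$ works.

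\subsection{Two Questions}

Our results show that universality does not by itself obstruct leakage-free entanglement. However, both constructions use blocks whose charge is close to their number of anyons, and the level bounds the size of such blocks. The bounds $14$ and $72$ come from counting strands, and we do not claim that they are optimal.

\begin{question}
For which of the levels $5\le k\le13$ does the type $1$ anyon have a leakage-free entangling braid?
\end{question}

\begin{question}
For all large $k$, is there such a braid on two blocks $V_n(0)$ of trivial charge, without an ancillary block?
\end{question}

\end{document}
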